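\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathbf s}
\numberwithin{equation}{section}

\begin{document}
\title{A counting argument for the minimization of theta functions\\ on layered lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\'etermin and Petrache proved that, among periodic stackings of a lattice whose layers can
occupy $q$ equivalent positions, the Gaussian energy with large enough parameter $\alpha$ is
minimized by running cyclically through the positions. We give a one-page proof of their
theorem. Up to a constant, the energy is a positive combination of the numbers of aligned
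pairs in windows of consecutive layers, and a cyclic stacking has the fewest such pairs in
every window. By a separate interpolation argument we then remove the restriction on $\alpha$.
\end{abstract}

\noindent\textbf{AMS Classification:} Primary 74G65; Secondary 82B20, 11F27\\
\textbf{Keywords:} Theta functions, Stacking sequences, Close packings, Ground states.

\section{Introduction and main results}

This note is concerned with the Gaussian energy of periodic configurations
$\Lambda\subset\R^d$, which is expressed through the theta functions
\[
\theta_\Lambda(\alpha)=\sum_{p\in\Lambda}e^{-\pi\alpha|p|^2},\qquad \alpha>0.
\]
Among Bravais lattices of fixed density, the minimizer for $d=2$ was found by Montgomery
\cite{Mont}, and the case $d=3$ is treated in a recent preprint of Luo-Wei \cite{LW}.

\medskip\noindent
Natural competitors outside that class, such as the hexagonal close packing (HCP), are
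obtained by stacking translates of a lattice of lower dimension. They were studied as sphere
packings by Conway-Sloane \cite{CS}, and their energies were compared as $\alpha\to+\infty$
by Cohn-Kumar \cite{CKsoft}. See also \cite{RCTS} for computations with Lennard-Jones
potentials. The best stacking at fixed $\alpha$ is the subject of the first main theorem of
B\'etermin-Petrache \cite[Thm.~1.1]{BP}, of which we give a simpler proof.

\subsection{Optimality of cyclic layerings}

Let $\Lambda_0\subset\R^{d-1}$ be a Bravais lattice and let $H\subset\R^{d-1}$ be a set of
$q\geq2$ points, called \emph{letters}. We assume that $H$ \emph{has the same symmetries as}
$\Lambda_0$: whenever $x\neq y$ and $x'\neq y'$ are letters, some bijection $\phi$ of
$\Lambda_0$ satisfies
\begin{equation}\label{sym}
|p+x-y|=|\phi(p)+x'-y'|\qquad\text{for all }p\in\Lambda_0.
\end{equation}
Fix $t>0$. To a map $\s:\Z\to H$ of period $P$ we associate a layered configuration and its
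energy per point,
\begin{equation}\label{energy}
\Lambda_\s:=\bigcup_{k\in\Z}(\Lambda_0+\s(k))\times\{kt\},\qquad
E_\alpha(\s):=\frac1P\sum_{h=1}^P\theta_{\Lambda_\s-(\s(h),ht)}(\alpha).
\end{equation}
If two distinct letters are congruent modulo $\Lambda_0$, then by \eqref{sym} they all are,
so that all the $\Lambda_\s$ coincide and there is nothing to compare. We leave this case
aside. For a bijection $b:\{1,\dots,q\}\to H$, let $\s_b$ be its $q$-periodic extension to
$\Z$. We call these maps \emph{cyclic}.

\begin{thm}[{B\'etermin-Petrache \cite[Thm.~1.1]{BP}}]\label{main}
In the above setting:
\begin{enumerate}
\item For $\alpha\geq\frac1{2\pi t^2}$, each cyclic map minimizes $E_\alpha$ among all
periodic maps $\Z\to H$.
\item For the same values of $\alpha$, there is no other periodic minimizer.
\item For every $\alpha>0$, each cyclic map minimizes $E_\alpha$ among the maps having a
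period $P\leq q$.
\end{enumerate}
\end{thm}

\noindent
In \cite{BP} the second point is stated only for $\alpha>\frac1{2\pi t^2}$. The energy is
written $\theta_{\Lambda_\s}(\alpha)$ in the statement given there, and the quantity
minimized in the proof \cite[Sec.~2.4]{BP} is the average \eqref{energy}. The average is
needed: if $0\in H$, the sum seen from the origin alone is smaller for a nonzero constant
map than for $\s_b$.

\medskip\noindent
The proof in \cite{BP} first reduces to an energy on $\Z$, and we keep this step. It then
periodizes the potential, applies a theorem of Brauchart-Hardin-Saff \cite{BHS} on optimal
points on a circle to each letter separately, and optimizes the frequencies of the letters
by a second convexity argument. We replace these three steps by a single identity,
\eqref{windows} below. It reduces the problem to the fact that a word of given length has
the fewest pairs of equal letters when all letters are used as evenly as possible. Cyclic
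maps achieve this in all windows at once, so positions and frequencies are optimized together.
The third point takes one line, and the only result used without proof is the Poisson
summation formula.

\medskip\noindent
The ingredients of the count are known. The fact about words is the one behind Tur\'an's
extremal graphs, and writing a convex sequence as a sum of tent functions is the device
behind P\'olya's criterion. For one species of particles on $\Z$ with convex repulsion and
prescribed density, the ground states were found by Hubbard \cite{Hub} and Pokrovsky-Uimin
\cite{PU}. The argument closest to ours is that of Shi-Xue \cite[Sec.~3.1]{SX}, who use the
one-species form of \eqref{windows} for that model.

\subsection{Extension to all values of $\alpha$}

The bound on $\alpha$ in Theorem \ref{main} says that the Gaussian is convex beyond the
distance between adjacent layers. It turns out to be unnecessary.

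\begin{thm}\label{all}
For every $\alpha>0$, the minimizers of $E_\alpha$ among periodic maps $\Z\to H$ are exactly
the cyclic maps.
\end{thm}

\noindent
We have not found this statement in the literature. It is an analogue, for partitions of
$\Z$, of the optimality of equally spaced points on the line for Gaussian interactions (see
Ventevogel-Nijboer \cite{VN} and Cohn-Kumar \cite[Prop.~9.6]{CK}). Its proof adapts the linear
programming method of Yudin \cite{Yudin}, with the Hermite interpolation used in \cite{CK}
for universally optimal configurations such as regular polygons.

\medskip\noindent
\textbf{Structure of the paper.} Section \ref{seccount} contains the whole proof of Theorem
\ref{main}. Section \ref{secall}, which is not needed for it, contains the proof of Theorem
\ref{all} and an application to close packings.

\section{Counting aligned layers - Proof of Theorem \ref{main}}\label{seccount}

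\begin{proof}[Proof of Theorem \ref{main}]
Let $\s$ have period $P$. For $n\in\Z$ we set
\[
g(n):=e^{-\pi\alpha t^2n^2},\qquad
c_\s(n):=\frac1P\,\#\{1\leq h\leq P:\ \s(h+n)=\s(h)\}.
\]
Thus $c_\s$ is even and $c_\s(0)=1$, while $c_{\s_b}$ is the indicator function of $q\Z$.

\medskip\noindent
\textbf{Step 1:} \textit{Only aligned layers matter.}\\
Let $u\notin\Lambda_0$ be the difference of two distinct letters. By \eqref{sym},
$\theta_{\Lambda_0+u}(\alpha)$ does not depend on their choice. Poisson summation gives
\[
\kappa:=\theta_{\Lambda_0}(\alpha)-\theta_{\Lambda_0+u}(\alpha)
=\frac{\alpha^{-(d-1)/2}}{|\Lambda_0|}\sum_{\ell\in\Lambda_0^*}
e^{-\pi|\ell|^2/\alpha}\bigl(1-\cos(2\pi\ell\cdot u)\bigr)>0,
\]
where $\Lambda_0^*$ is the dual lattice and $|\Lambda_0|$ the covolume. (If $\Lambda_0$ does
not have full rank, apply the formula in its span. A nonzero orthogonal component of $u$
multiplies $\theta_{\Lambda_0+u}(\alpha)$ by a factor less than $1$, so again $\kappa>0$.)

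Seen from a point of layer $h$, layer $h+n$ contributes $g(n)\theta_{\Lambda_0}(\alpha)$ if
$\s(h+n)=\s(h)$, and $g(n)\theta_{\Lambda_0+u}(\alpha)$ otherwise. Hence
\begin{equation}\label{reduction}
E_\alpha(\s)=\theta_{\Lambda_0+u}(\alpha)\sum_{n\in\Z}g(n)+\kappa\sum_{n\in\Z}g(n)c_\s(n),
\end{equation}
and minimizing $E_\alpha$ is equivalent to minimizing $W(\s):=\sum_{n\geq1}g(n)c_\s(n)$.

\medskip\noindent
\textbf{Step 2:} \textit{Proof of point 3.}\\
If $P\leq q$, then since $c_\s(jP)=1$ and $g$ is positive and decreasing on $[0,+\infty)$,
\[
W(\s)\geq\sum_{j\geq1}g(jP)\geq\sum_{j\geq1}g(jq)=W(\s_b).
\]

\noindent
\textbf{Step 3:} \textit{Decomposition into windows.}\\
Let $M_L(\s)$ be the number of pairs $i<j$ with $\s(i)=\s(j)$ in the window
$\{h+1,\dots,h+L\}$, averaged over $1\leq h\leq P$. A window contains $L-n$ pairs at distance
$n$, so $M_L(\s)=\sum_{n=1}^{L-1}(L-n)c_\s(n)$. Put $w_L:=g(L-1)-2g(L)+g(L+1)$. Telescoping
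twice, we find
\[
\sum_{L>n}(L-n)w_L=\sum_{m\geq n}\sum_{L>m}w_L=\sum_{m\geq n}\bigl(g(m)-g(m+1)\bigr)=g(n).
\]
Multiplying by $c_\s(n)$ and summing over $n\geq1$ (all sums converge absolutely), we get
\begin{equation}\label{windows}
W(\s)=\sum_{L\geq2}w_L\,M_L(\s).
\end{equation}

\noindent
\textbf{Step 4:} \textit{Proof of points 1 and 2.}\\
If $2\pi\alpha t^2\geq1$, then $g''(x)=2\pi\alpha t^2(2\pi\alpha t^2x^2-1)g(x)>0$ for $x>1$,
so $w_L>0$ for all $L\geq2$.

A window in which each letter $x$ occurs $n_x$ times has $\sum_{x\in H}\binom{n_x}2$ pairs of
equal letters. If $n_x\geq n_y+2$, changing one $x$ into a $y$ lowers this number by
$n_x-1-n_y>0$. For a given length, it is therefore smallest when the $n_x$ differ by at most
one, a condition which determines them up to order. Every window of $\s_b$ satisfies this
condition. Thus $M_L(\s)\geq M_L(\s_b)$ for all $L$, and \eqref{windows} gives
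$W(\s)\geq W(\s_b)$.

Equality forces $M_q(\s)=M_q(\s_b)=0$, which means that any $q$ consecutive letters of $\s$
are distinct. Then $\s(h)$ and $\s(h+q)$ both equal the one letter missing from
$\s(h+1),\dots,\s(h+q-1)$, so $\s$ is cyclic.
\end{proof}

\begin{remark}[stability]
Keeping only the term $L=q$ in the comparison, we obtain
$E_\alpha(\s)-E_\alpha(\s_b)\geq2\kappa w_qM_q(\s)$ for $\alpha\geq\frac1{2\pi t^2}$. The
excess energy thus controls the proportion of windows of length $q$ with a repeated letter.
\end{remark}

\section{Beyond the convex range - Proof of Theorem \ref{all}}\label{secall}

For small $\alpha$ the first weights $w_L$ are negative, and we decompose $g$ on the Fourier
side instead.

\subsection{Preliminaries}

We use two classical formulas. The first is Jacobi's triple product
\cite[Ch.~10, Thm.~1.3]{SS}. With $r=e^{-\pi\alpha t^2}$, it states that
$\sum_{n\in\Z}g(n)e^{in\xi}=\Theta(\cos\xi)$, where $\Theta$ is the entire function
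\[
\Theta(X):=\prod_{m\geq1}(1-r^{2m})\Bigl((1-r^{2m-1})^2+2r^{2m-1}(1+X)\Bigr).
\]
Expanding in powers of $1+X$ shows that $\Theta$ and all its derivatives are strictly
positive on $[-1,1]$.

\medskip\noindent
Let $X_1\leq\dots\leq X_{q-1}$ be the numbers $\cos(2\pi j/q)$, $1\leq j\leq q-1$, listed
with multiplicity, and let $Q_k(X):=\prod_{j=1}^k(X-X_j)$, with $Q_0=1$. Every node other
than $-1$ occurs twice, so $Q_{q-1}\geq0$ on $[-1,1]$. The second formula is Newton's
interpolation formula with repeated nodes (see \cite[Ch.~2 and 3]{Davis}): for $X\in[-1,1]$,
\begin{equation}\label{newton}
\Theta(X)=\sum_{k=0}^{q-2}a_kQ_k(X)+R(X),\qquad a_k=\frac{\Theta^{(k)}(\eta_k)}{k!},\qquad
R(X)=\frac{\Theta^{(q-1)}(\eta(X))}{(q-1)!}\,Q_{q-1}(X),
\end{equation}
for some points $\eta_k,\eta(X)\in[-1,1]$, the $\eta_k$ being independent of $X$. Thus
$a_k>0$, and $R$ vanishes at the nodes and is strictly positive on the rest of $[-1,1]$.

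\begin{lemma}\label{positive}
For $0\leq k\leq q-2$, the Fourier coefficients of $\xi\mapsto Q_k(\cos\xi)$ are nonnegative.
\end{lemma}

\begin{proof}
Let $\omega=e^{i\pi/q}$. For $0\leq m<q$, consider the monic polynomial
\[
\Pi_m(z):=\prod_{j=1}^m(1+\omega^{2j-m-1}z)=\sum_{l=0}^m\beta_lz^l.
\]
As in the usual proof of the Gaussian binomial theorem, we compare coefficients in the
identity $(1+\omega^{-m}z)\Pi_m(\omega z)=(1+\omega^mz)\Pi_m(z/\omega)$ and obtain
\[
\beta_l\sin\frac{l\pi}q=\beta_{l-1}\sin\frac{(m-l+1)\pi}q\qquad(1\leq l\leq m).
\]
Both sines are positive and $\beta_0=1$, so all the $\beta_l$ are positive.

When $m+q$ is odd, the zeros of $\Pi_m$ are the $m$ solutions of $z^q=1$ closest to $-1$. On
the other hand, for $z=e^{i\xi}$ we have
$2z(\cos\xi-\cos\varphi)=(z-e^{i\varphi})(z-e^{-i\varphi})$. So for $k\geq1$,
$(2z)^kQ_k(\cos\xi)$ is the monic polynomial in $z$ whose $2k$ zeros are the $k$ solutions of
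$z^q=1$ closest to $-1$ (a tie being broken arbitrarily) and their conjugates. It therefore
equals $\Pi_k^2$ if $k+q$ is odd, and $\Pi_{k-1}\Pi_{k+1}$ if $k+q$ is even. In both cases
its coefficients are positive. The case $k=0$ is trivial.
\end{proof}

\subsection{Comparison with the cyclic layerings}

\begin{proof}[Proof of Theorem \ref{all}]
Let $\s$ have period $P$. For $\xi\in\{2\pi j/P:\ 0\leq j<P\}$, put
\[
\mu(\xi):=\sum_{x\in H}\Bigl|\frac1P\sum_{1\leq h\leq P,\ \s(h)=x}e^{ih\xi}\Bigr|^2\geq0.
\]
By orthogonality of characters, $c_\s(n)=\sum_\xi\mu(\xi)e^{in\xi}$. Moreover $\mu(0)$ is the
sum of the squared frequencies of the letters, so $\mu(0)\geq1/q$, with equality only if
every letter has frequency $1/q$. Define the linear functional
\[
D(f):=\sum_\xi\mu(\xi)f(\cos\xi)-\frac1q\sum_{j=0}^{q-1}f\Bigl(\cos\frac{2\pi j}q\Bigr).
\]
If $f(\cos\xi)=\sum_nf_ne^{in\xi}$ converges absolutely, then
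$D(f)=\sum_nf_n\bigl(c_\s(n)-c_{\s_b}(n)\bigr)$. Hence, by \eqref{reduction} and
\eqref{newton},
\[
\frac{E_\alpha(\s)-E_\alpha(\s_b)}\kappa=D(\Theta)=\sum_{k=0}^{q-2}a_kD(Q_k)+D(R).
\]
The Fourier coefficients of $Q_k(\cos\xi)$ are supported in $|n|<q$, where
$c_\s(n)\geq c_{\s_b}(n)$. So $D(Q_k)\geq0$ by Lemma \ref{positive}. Since $R$ is nonnegative
and vanishes at the nodes, we also have
\[
D(R)=\Bigl(\mu(0)-\frac1q\Bigr)R(1)+\sum_{\xi\neq0}\mu(\xi)R(\cos\xi)\geq0.
\]
This proves that $E_\alpha(\s)\geq E_\alpha(\s_b)$.

In case of equality $D(R)=0$, so $\mu(0)=1/q$ and $\mu$ is supported on multiples of
$2\pi/q$. The latter property gives $c_\s(q)=c_\s(0)=1$. Thus $\s$ is $q$-periodic and uses
every letter, i.e.\ it is cyclic.
\end{proof}

\begin{example}[close packings]
Let $\Lambda_0$ be generated by $(1,0)$ and $(\frac12,\frac{\sqrt3}2)$, and take
$t=\sqrt{2/3}$ and $H=\{0,u,2u\}$ with $u=(\frac12,\frac1{2\sqrt3})$. Differences of distinct
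letters are congruent to $\pm u$ modulo $\Lambda_0$, so \eqref{sym} holds. The cyclic maps
give the face-centered cubic lattice (FCC), up to isometry. By Theorem \ref{all}, for every
$\alpha>0$ it has strictly lower energy than any other periodic close packing, including HCP.
Integrating $E_\alpha-1$ against $\alpha^{\sigma/2-1}d\alpha$ gives the same conclusion for
the potentials $|x|^{-\sigma}$ with $\sigma>3$.
\end{example}

\end{document}
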